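\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{center}
{\Large\bf Stable bouncing universe without phantom matter\\ on the warped DGP brane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct spatially flat, geodesically complete bouncing universes on the warped DGP brane, using one canonical scalar field with an arbitrary non-minimal coupling $\xi$. The extra dimension is spacelike, the bulk is pure AdS$_5$ and the brane tension is negative. From the five-dimensional perturbation equations we show that these solutions have no ghost or gradient instability at any time. For $0\le\xi<1/2$ no mode is superluminal, while for $\xi<0$ or $\xi>1/2$ the phantom divide line is crossed infinitely often. We also prove two no-go results for any number of scalar fields with arbitrary potential and coupling function. A stable, complete, non-static solution requires the embedding used here and cannot contain a phantom field. No stable non-static solution is periodic.
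\end{abstract}

\section{Introduction}

A bounce would remove the initial singularity of standard cosmology. In general relativity a spatially flat universe can bounce only if the null energy condition is violated. Quintom matter does this with a field of negative kinetic energy [1], and the difficult problem is to do without such a ghost. In Horndeski theories a complete flat solution develops a ghost or gradient instability at some time [2], unless the effective Planck mass vanishes asymptotically [3]. Completely stable bounces are known in four-dimensional theories with specially chosen derivative interactions, such as beyond-Horndeski gravity [4] and, very recently, generalized Proca theory [5].

Less is known about the stability of braneworld bounces. One mechanism uses a timelike extra dimension, whose stability has not been established [6]. Another uses a bulk with inner horizons or naked singularities, which is unstable in some cases and undecided in others [7]. It is also known that ordinary matter can reverse the motion of a brane of negative tension [8]. The backgrounds closest to ours are the type I branes of Fujiki, Kanda, Kohara and Takayanagi [9], which carry a minimally coupled scalar field and no induced gravity. When induced gravity is present, the bending mode of the brane can itself become a ghost. Its kinetic term is known for maximally symmetric branes and in the decoupling limit [10].

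Nozari, Setare, Azizi and Akhshabi [11] studied non-minimally coupled quintom matter on the warped Dvali--Gabadadze--Porrati (DGP) brane [12]. They reported periodic bounces and crossing of the phantom divide line, and discussed stability through the sign of $\dot p/\dot\rho$. Their argument rests on a trigonometric ansatz for the fields, which satisfies the two scalar equations only if $\xi R=0$. They left the ghost problem open and suggested that the non-minimal coupling might cure it.

In this paper we settle that question for their action. We show that the coupling cannot cure it while the phantom field is present. With the phantom removed and the tension negative, we obtain complete bounces that are stable at all times against the coupled perturbations of the bulk and the brane. To our knowledge this has not been shown before for a flat braneworld bounce. For the other embedding of the brane we prove a five-dimensional counterpart of the no-go theorem of [2], in which the exception used in [3] disappears.

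\section{Warped DGP Brane with Scalar Fields}

We take a $Z_2$-symmetric bulk and the action
\begin{align}
S={}&\frac{M^3}{2}\int d^5X\sqrt{-{}^{(5)}g}\Big({}^{(5)}R+\frac{12}{\ell^2}\Big)+S_{GH}\nonumber\\
&+\int d^4x\sqrt{-g}\Big[\frac F2R-\frac12Z_{IJ}\partial_\mu\varphi^I\partial^\mu\varphi^J-V-\lambda\Big].\label{action}
\end{align}
Here $S_{GH}$ is the Gibbons--Hawking term and $\lambda$ is the tension. The symmetric matrix $Z_{IJ}$ is constant, with inverse $Z^{IJ}$. The functions $F(\varphi)$ and $V(\varphi)$ are smooth, and indices on them denote derivatives. The model of [11] has
\begin{equation}
Z={\rm diag}(1,-1),\quad F=\mu^2-\xi(\varphi^2+\sigma^2),\quad
V=(\zeta_0\varphi\sigma)^2+\tfrac12m^2(\varphi^2-\sigma^2).\label{quintom}
\end{equation}
As in the solutions of [11], the brane is spatially flat and there is no dust or dark radiation. The bulk metric is then
\begin{equation}
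ds^2=\gamma_{ab}dy^ady^b+r^2d{\bf x}^2=r^2(-dT^2+dz^2+d{\bf x}^2),\qquad r=\ell/z,
\end{equation}
and the brane lies at $r=a(t)$. Let $u$ be its unit velocity and $n$ the unit normal toward increasing $r$. The extrinsic curvature is
\begin{equation}
K^i{}_j=q\,\delta^i_j,\qquad K^t{}_t=\kappa=q+\dot H/q,\qquad q=\sqrt{H^2+\ell^{-2}}.
\end{equation}

There are two embeddings. We write $s=-1$ if the bulk is the Randall--Sundrum region $r<a$, and $s=+1$ if it is the region $r>a$. With $\nu=sM^3$, the junction condition and the scalar equations are
\begin{gather}
2\nu(K^\mu{}_\rho-K\delta^\mu_\rho)=F\big(R^\mu{}_\rho-\tfrac12R\delta^\mu_\rho\big)-(\nabla^\mu\nabla_\rho-\delta^\mu_\rho\Box)F-T^\mu{}_\rho,\label{junction}\\
Z_{IJ}\Box\varphi^J=V_I-\tfrac12F_IR,\label{KG}
\end{gather}
where $T^\mu{}_\rho$ is the minimal stress tensor including $\lambda$. We define
\begin{equation}
b=\nu-qF,\qquad G=F-\frac\nu q=-\frac bq,\qquad \Delta=F+\tfrac32Z^{IJ}F_IF_J .
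\end{equation}
The background equations that follow from (\ref{junction}) are
\begin{gather}
3FH^2+3H\dot F-6\nu q=\tfrac12Z_{IJ}\dot\varphi^I\dot\varphi^J+V+\lambda,\label{fried}\\
-2G\dot H=Z_{IJ}\dot\varphi^I\dot\varphi^J+\ddot F-H\dot F.\label{ray}
\end{gather}
The sign $s$ differs from the sign $\varepsilon$ in the Friedmann equation of [11,12]. For constant $F$, solving (\ref{fried}) for $H^2$ gives $\varepsilon=-{\rm sign}(sb)$. The root $\varepsilon=-1$ therefore also contains the region $s=+1$, $qF<M^3$, which is where our solutions lie.

\section{A Bouncing Model on the Warped DGP Brane}

We remove the phantom field $\sigma$ from (\ref{quintom}), fix any $m>0$ and any real $\xi$, and choose
\begin{equation}
s=+1,\qquad g_0\equiv M^3\ell-\mu^2>0,\qquad \lambda=-\frac{6M^3}{\ell}-\rho_c,\label{model}
\end{equation}
with $\mu^2>0$ and $\rho_c>0$ sufficiently small. Put $\tilde m^2=m^2+12\xi H^2$. Since $R=6\dot H+12H^2$, equations (\ref{KG}) and (\ref{ray}) become
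\begin{gather}
\ddot\varphi+3H\dot\varphi+(\tilde m^2+6\xi\dot H)\varphi=0,\label{phi}\\
2\Big(\frac{M^3}{q}-\Delta\Big)\dot H=(1-2\xi)\dot\varphi^2+8\xi H\varphi\dot\varphi+2\xi\tilde m^2\varphi^2,\label{Hdot}
\end{gather}
where $\Delta=\mu^2-\xi(1-6\xi)\varphi^2$. They define a smooth flow near the origin of the space $(\varphi,\dot\varphi,H)$. The flow preserves the constraint (\ref{fried}), which reads
\begin{equation}
6M^3\Big(q-\frac1\ell\Big)-3\mu^2H^2+\frac{\dot\varphi^2+m^2\varphi^2}{2}+6\xi H\varphi\dot\varphi+3\xi H^2\varphi^2=\rho_c.\label{sphere}
\end{equation}

\subsection{Bouncing behavior of the solutions}

The left side of (\ref{sphere}) is $3g_0H^2+\frac12(\dot\varphi^2+m^2\varphi^2)$ plus terms of higher order. By the Morse lemma, the constraint surface has a component $\Sigma$ which is a sphere of size $O(\sqrt{\rho_c})$ around the origin. Since $\Sigma$ is compact, all solutions on it exist for all $t$ and have bounded curvature. Exactly two points of $\Sigma$ have $\varphi=\dot\varphi=0$. They are the de Sitter solutions $H=\pm H_\infty$, with $H_\infty^2=\rho_c/3g_0+O(\rho_c^2)$.

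Now consider
\begin{equation}
L=M^3\,{\rm arsinh}(\ell H)-\mu^2H-\tfrac12\xi H\varphi^2+\big(\xi-\tfrac14\big)\varphi\dot\varphi .
\end{equation}
After (\ref{phi}) is used, the coefficient of $\dot H$ in $\dot L$ is $M^3/q-\Delta$. Equation (\ref{Hdot}) then gives
\begin{equation}
\dot L=\tfrac14\big(\dot\varphi^2+3H\varphi\dot\varphi+\tilde m^2\varphi^2\big).
\end{equation}
For small $\rho_c$ this is positive on $\Sigma$, except at the two de Sitter points. Every other orbit therefore starts at one of these points and ends at the other. Since $L$ is larger at $+H_\infty$, we have $H\to\pm H_\infty$ as $t\to\pm\infty$.

It follows that $a\to\infty$ at both ends and that $a$ has a positive minimum. The affine length $\int a\,dt$ and the proper time $\int(1+{\rm const}/a^2)^{-1/2}dt$ diverge in both directions. Thus {\it every solution on $\Sigma$, apart from the two de Sitter points, is a geodesically complete bouncing universe.}

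\subsection{Phantom divide line crossing and repeated bounces}

Comparison with the standard Friedmann equation, as in [11], gives the equation of state parameter
\begin{equation}
\omega=-1-\frac{2\dot H}{3H^2}.
\end{equation}
For $0\le\xi<1/2$, which includes conformal coupling, the right side of (\ref{Hdot}) is non-negative on $\Sigma$. There is then a single bounce, and $\omega\le-1$ throughout.

For $\xi<0$ or $\xi>1/2$, the right side of (\ref{Hdot}) has opposite signs at $\varphi=0$ and at $\dot\varphi=0$. By (\ref{phi}), the vector $(m\varphi,\dot\varphi)$ rotates at the rate $m+O(\sqrt{\rho_c})$. So {\it for these couplings every bouncing solution crosses $\omega=-1$ infinitely often.} As in four-dimensional scalar-tensor models [13], the crossing is due to the non-minimal coupling.

The model also allows repeated contraction and expansion. Take $H=\dot\varphi=0$ and $\varphi=\varphi_0=\sqrt{2\rho_c}/m$ at $t=0$, and write (\ref{phi}) and (\ref{Hdot}) in terms of $\varphi/\varphi_0$ and $H/\varphi_0^2$. These equations are regular at $\varphi_0=0$. Hence, as $\rho_c\to0$,
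\begin{equation}
\frac{\varphi}{\varphi_0}\to\cos mt,\qquad
\frac{H}{\varphi_0^2}\to\frac{m}{8g_0}\big[2mt+(4\xi-1)\sin2mt\big],
\end{equation}
uniformly on bounded intervals. The bracket alternates in sign at the odd multiples of $\pi/2$ in the range $|2mt|<|4\xi-1|$. If $|4\xi-1|>(N+1)\pi$ and $\rho_c$ is small, the solution has at least $N$ bounces separated by turn-arounds.

\subsection{Perturbations of the bulk and the brane}

In this subsection and the next we return to the general action (\ref{action}) with either embedding. We assume that $F$, $b$ and $\nu-q\Delta$ are nonzero, since otherwise one of the kinetic coefficients found below vanishes or diverges. We consider a real mode of wavenumber $k>0$ and write $p=k^2/a^2$.

Each type of bulk perturbation is described by one master variable $v$ [14], which obeys
\begin{equation}
-v_{TT}+z^{-d}(z^dv_z)_z-k^2v=0.\label{master}
\end{equation}
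Here $d=-3$, $3$ and $1$ for tensor, vector and scalar modes. For $s=+1$ we keep the metric of the conformal boundary fixed. This means $v=O(z^4)$ for tensor modes, and $v$ regular at $z=0$ for the others.

For tensor modes $v$ is the amplitude of the gravitational wave, and (\ref{junction}) gives
\begin{equation}
F(\ddot v+3H\dot v+pv)+\dot F\dot v=2\nu\,\partial_nv.\label{tensor}
\end{equation}
For vector modes we replace $dx^i$ by $dx^i+e^iA_ady^a$, where $e^i$ is a transverse harmonic. With $B=dA$, the quadratic action is
\[
-M^3\!\int\! d^2y\sqrt{-\gamma}\,\big(\tfrac14r^5B_{ab}B^{ab}+\tfrac12k^2r^3A_aA^a\big)+\tfrac14\!\int\! dt\,Fk^2a^3A_u^2,
\]
where the first integral covers one side of the brane. Its variation shows that $v=r^5B_{un}$ obeys (\ref{master}), and that on the brane
\begin{equation}
F\partial_nv=2\nu v,\qquad |A_u|=\frac{2M^3|v|}{|F|k^2a^3}.\label{vector}
\end{equation}

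For scalar modes we use the longitudinal gauge $\delta g_{ab}=f_{ab}$, $\delta g_{ij}=2r^2f\delta_{ij}$. Write the Mukohyama variable as $\Omega=r\psi$. The bulk solution of [14] (see equations (17) and (18) of [15]) then states that $\psi$ obeys (\ref{master}) with $d=1$, and that
\begin{equation}
f=\frac{k^2\psi}{6r^2}+\frac{D^ar\,D_a\psi}{2r},\qquad
f_{ab}=D_aD_b\psi+\frac2rD_{(a}r\,D_{b)}\psi-4f\gamma_{ab}.
\end{equation}
We project this on the brane using $D_uu=\kappa n$, $D_un=\kappa u$ and $D_aD_br=r\gamma_{ab}/\ell^2$. With $\psi_n=\partial_n\psi$,
\begin{align}
f&=\tfrac16p\psi+\tfrac12(q\psi_n-H\dot\psi),& f_{uu}&=\ddot\psi+(2q-\kappa)\psi_n+\tfrac23p\psi,\nonumber\\
\partial_nf&=\tfrac16p\psi_n+\tfrac12(qf_{nn}-Hf_{un}),& f_{un}&=\dot\psi_n+H\psi_n+(q-\kappa)\dot\psi .
\end{align}

Let the brane be displaced by $\zeta$ along $n$, and define
\begin{equation}
w=\tfrac16k^2\psi,\qquad Y=\zeta+\tfrac12\psi_n,\qquad J=\dot\zeta-H\zeta+\tfrac12f_{un}.
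\end{equation}
The induced metric is $-(1+2\Phi)dt^2+a^2(1+2\Psi)d{\bf x}^2$, where
\begin{align}
\Psi&=f+q\zeta=w/a^2-\tfrac12H\dot\psi+qY,\label{Psi}\\
\Phi&=-\tfrac12f_{uu}+\kappa\zeta=-\tfrac12\ddot\psi-2w/a^2-q\psi_n+\kappa Y.\label{Phi}
\end{align}
The perturbation of the expansion rate is therefore
\begin{equation}
X\equiv\dot\Psi-H\Phi=\dot w/a^2+qJ.\label{X}
\end{equation}
The trace-free part of $\delta K^i{}_j$ is that of $-\partial_i\partial_j\zeta/a^2$. We also have $\delta K_{ti}=-\partial_iJ$ and
\begin{equation}
\delta K^i{}_i=p\zeta+3\big[\partial_nf-\tfrac12qf_{nn}+H(f_{un}+\dot\zeta-H\zeta)\big]=pY+3HJ.
\end{equation}

Put $\chi^I=\delta\varphi^I$, $\Pi^I=\dot\chi^I-\dot\varphi^I\Phi$ and $\Pi_F=F_I\Pi^I+\dot F_I\chi^I$. The trace-free $ij$, the $ti$ and the $tt$ components of (\ref{junction}) are
\begin{gather}
F(\Phi+\Psi)+\delta F=2\nu\zeta,\label{ij}\\
2\nu J-2FX=\Pi_F-H\delta F+Z_{IJ}\dot\varphi^I\chi^J,\label{ti}\\
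\begin{split}
2F(p\Psi+3HX)&+(p+3H^2)\delta F+3H\Pi_F+3\dot FX\\
&=2\nu(pY+3HJ)+Z_{IJ}\dot\varphi^I\Pi^J+V_I\chi^I .
\end{split}\label{tt}
\end{gather}
Define ${\cal C}=2F\Psi+\delta F-2\nu Y$. We insert (\ref{X}) in (\ref{ti}), simplify (\ref{tt}) with (\ref{ti}) and the background form of (\ref{KG}), and insert (\ref{Psi}) in ${\cal C}$. The three results are
\begin{align}
-2GX&=\frac{2\nu\dot w}{qa^2}+\Pi_F-H\delta F+Z_{IJ}\dot\varphi^I\chi^J,\label{c1}\\
p\,{\cal C}&=Z_{IJ}(\dot\varphi^I\Pi^J-\ddot\varphi^I\chi^J)+3\dot H\delta F-3\dot FX,\label{c2}\\
2bY&=2Fw/a^2+\delta F-{\cal C}-6FH\dot w/k^2.\label{c3}
\end{align}
These give $X$, ${\cal C}$ and $Y$, and hence $J$ and $\Psi$, algebraically in terms of $(w,\dot w,\chi,\Pi)$. We never divide by $H$ or $\dot\varphi$, so the reduction is regular at a bounce.

Equation (\ref{ij}) now reads
\begin{equation}
\Phi=\Psi-\frac{\cal C}{F}-\frac{6\nu}{Fk^2}\partial_nw.\label{Phi2}
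\end{equation}
Comparing this with (\ref{Phi}), we obtain the exact boundary condition
\begin{equation}
\ddot w-H\dot w+pw=\frac{2b}{F}\partial_nw+\frac{k^2}{3}\Big(\frac{\dot H}{q}Y+\frac{\cal C}{F}\Big).\label{weq}
\end{equation}
The scalar equations (\ref{KG}) give $\dot\chi^I=\Pi^I+\dot\varphi^I\Phi$ and
\begin{equation}
\dot\Pi^I=-p\chi^I-3H\Pi^I-3\dot\varphi^IX+\ddot\varphi^I\Phi
+Z^{IJ}\big[(\tfrac12RF_{JK}-V_{JK})\chi^K+\tfrac12F_J\delta R\big].\label{Pieq}
\end{equation}

It remains to find $\delta R$. The trace of (\ref{junction}), combined with (\ref{KG}), is $6\nu K=\Delta R+{\cal T}$, where
\[
{\cal T}=-(Z_{IJ}+3F_{IJ})\partial_\mu\varphi^I\partial^\mu\varphi^J-4(V+\lambda)-3Z^{IJ}F_IV_J .
\]
The Gauss equation $R=K^2-K_{\mu\rho}K^{\mu\rho}-12/\ell^2$ gives $\delta R=6q\,\delta K+2(\kappa-q)\delta K^i{}_i$. Therefore
\begin{equation}
(\nu-q\Delta)\,\delta R=\frac{2\nu\dot H}{q}(pY+3HJ)+q(R\,\delta\Delta+\delta{\cal T}).\label{dR}
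\end{equation}
The last term is linear in $\chi$ and $\Pi$, with coefficients independent of $k$.

The system is now closed, and it hides no further constraint. To see this, define $X$ by (\ref{c1}) and put ${\cal D}=\dot\Psi-H\Phi-X$. The $ti$ and $tt$ equations then fail by $-2G\partial_i{\cal D}$ and $3(2GH+\dot F){\cal D}$. The spatial divergence of (\ref{junction}) fixes the error in the remaining spatial trace, and shows that (\ref{dR}) misses the true $\delta R$ by $6\dot{\cal D}+24H{\cal D}$. With (\ref{ray}), the time component of the divergence reduces to $pG{\cal D}=0$. Hence ${\cal D}=0$.

\subsection{Conditions for stability}

Let ${\cal N}^2=\dot w^2+k^2w^2+|\Pi|^2+k^2|\chi|^2$. The estimates in this subsection are uniform for $t$ in a compact interval and $k\ge k_0$, where $k_0>0$ is arbitrary. From (\ref{c1})--(\ref{c3}), $X$ and $J$ are $O({\cal N})$, ${\cal C}=O({\cal N}/k^2)$, and
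\begin{equation}
Y=Y_0(w/a^2,\chi)+O({\cal N}/k^2),\qquad Y_0(U,\chi)\equiv\frac{2FU+F_I\chi^I}{2b}.
\end{equation}
The normal derivative $\partial_nw$ enters the equations for $\chi$ and $\Pi$ only through (\ref{Phi2}). By (\ref{weq}) it cancels exactly in the variables
\begin{equation}
\hat\chi^I=\chi^I+\frac{3\nu\dot\varphi^I}{bk^2}\dot w,\qquad
\hat\Pi^I=\Pi^I+\frac{3\nu\ddot\varphi^I}{bk^2}\dot w,
\end{equation}
which define an equivalent norm. With $Y_0=Y_0(w/a^2,\hat\chi)$, the system becomes
\begin{align}
\ddot w&=-pw+\frac{k^2\dot H}{3q}Y_0+\frac{2b}{F}\partial_nw+O({\cal N}),\nonumber\\
\dot{\hat\chi}{}^I&=\hat\Pi^I+O({\cal N}/k),\label{principal}\\
\dot{\hat\Pi}{}^I&=-p\hat\chi^I+\frac{\nu\dot H\,Z^{IJ}F_J}{q(\nu-q\Delta)}\,pY_0+O({\cal N}).\nonumber
\end{align}

We introduce the two quadratic forms
\begin{align}
{\cal K}(U,\chi)&=\frac{6\nu F}{b}U^2+{\cal K}_{IJ}\chi^I\chi^J,\qquad {\cal K}_{IJ}=Z_{IJ}+\frac{3F_IF_J}{2G},\label{K}\\
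{\cal G}(U,\chi)&={\cal K}(U,\chi)-\frac{2\nu\dot H}{q}\,Y_0(U,\chi)^2.\label{Gform}
\end{align}
They satisfy ${\cal K}_{IJ}Z^{JK}F_K=F_I(\nu-q\Delta)/b$. It follows that the leading brane terms in (\ref{principal}) are ${\cal K}\ddot{\bf f}+p\,{\cal G}{\bf f}=0$ for ${\bf f}=(w/a^2,\hat\chi)$. Thus ${\cal K}$ is the kinetic matrix and ${\cal G}$ is the gradient matrix. Their difference has rank at most one, so all squared sound speeds equal 1 except
\begin{equation}
c_s^2=1-\frac{\Delta\,\dot H}{3q(\nu-q\Delta)}.\label{cs}
\end{equation}
As a check, take constant $F=2M^3r_c$ and $q\to H$. Then $bc_s^2/\nu=1-2sHr_c(1+\dot H/3H^2)$, which is the known coefficient of the bending mode in the unwarped model [16].

We now include the bulk. Choose a smooth future timelike vector field $\Xi^a$ in the $(T,z)$ plane that equals $u$ on the brane and $\partial_T$ away from it. Let $E_5\ge0$ be the energy, on a slice of constant $T$, of the current
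\begin{equation}
r^{-d}\Big[(\Xi^cD_cv)D_av-\tfrac12\Xi_a\big(D^cvD_cv+k^2v^2/r^2\big)\Big].
\end{equation}
By (\ref{master}), the divergence of this current is bounded by a multiple of the energy density, independent of $k$. Since $\Xi$ is tangent to the brane,
\begin{equation}
\dot E_5=-s\,a^{-d}\,\dot v\,\partial_nv+O(E_5).\label{flux}
\end{equation}
For tensor, vector and scalar modes ($v=w$) we take the brane energy $E_4$ to be, respectively,
\begin{equation}
\frac{Fa^3}{4M^3}(\dot v^2+pv^2),\qquad \frac{M^3v^2}{Fa^3},\qquad
\frac{a^3}{24M^3}\Big[{\cal K}\Big(\frac{\dot w}{a^2},\hat\Pi\Big)+p\,{\cal G}\Big(\frac w{a^2},\hat\chi\Big)\Big].
\end{equation}
By (\ref{tensor}), (\ref{vector}) and (\ref{principal}), $\dot E_4$ contains $+s\,a^{-d}\dot v\,\partial_nv$ in each case, which cancels the flux in (\ref{flux}). In the scalar case the terms of order $k{\cal N}^2$ cancel as well, because ${\cal K}$ and ${\cal G}$ are symmetric.

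The signs in (\ref{K}) are physical. The first is fixed by the cancellation against the positive bulk energy. That of ${\cal K}_{IJ}$ is fixed by the response to a source: replacing $V_I$ by $V_I-{\cal J}_I$ in (\ref{KG}) and in ${\cal T}$ adds $({\cal K}^{-1})^{IJ}{\cal J}_J$ to $\dot\Pi^I$. As in [2], we call a solution {\it stable} if it has no ghost and no gradient instability, that is, if
\begin{equation}
F>0,\qquad {\cal K}>0,\qquad {\cal G}>0\qquad\hbox{for all } t.\label{stable}
\end{equation}
For a stable solution $E=E_5+E_4$ is positive definite in all three sectors and $|\dot E|\le CE$. Hence
\begin{equation}
E(t)\le e^{C|t-t'|}E(t')\label{bound}
\end{equation}
on the chosen interval, with one constant $C$ for all $k\ge k_0$. This bound includes the whole Kaluza--Klein tower.

\subsection{Stability of the bouncing solutions}

On the sphere $\Sigma$ of the model (\ref{model}), the quantities $\varphi^2$, $H^2$ and $\dot H$ are $O(\rho_c)$. Therefore, uniformly in time,
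\begin{equation}
F=\mu^2+O(\rho_c),\qquad {\cal K},\ {\cal G}={\rm diag}\Big(\frac{6\mu^2M^3\ell}{g_0},\,1\Big)+O(\rho_c).
\end{equation}
We conclude that {\it for every $\xi$ and small $\rho_c$, all the bouncing solutions are stable, with kinetic and gradient coefficients bounded away from zero over the entire history.} Tensor and vector modes are luminal. By (\ref{cs}), $c_s^2\le1$ exactly when $\dot H\ge0$, so {\it no mode is superluminal for $0\le\xi<1/2$.} In the solutions that cross the phantom divide line, $c_s^2$ exceeds 1 by $O(\rho_c)$ while $\omega>-1$.

For $\xi=0$ the density $\rho_c$ need not be small. Suppose only that $b_\infty^2\equiv(M^3-\mu^2/\ell)^2-\mu^2\rho_c/3>0$. Equations (\ref{sphere}) and (\ref{cs}) give
\begin{equation}
\dot\varphi^2+m^2\varphi^2=\frac{6(b^2-b_\infty^2)}{\mu^2},\qquad c_s^2=\frac{b_\infty^2+\mu^2m^2\varphi^2/6}{b^2}>0.
\end{equation}
The component with $b>0$ is compact and $H$ is monotonic on it. Its non-constant orbits are again complete, stable bounces.

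\subsection{Late-time behavior of the perturbations}

The bound (\ref{bound}) covers finite intervals. We now fix $k$, take $\rho_c$ small and let $t\to\infty$. Below, $\eta>0$ is arbitrarily small. Equation (\ref{phi}) tends to an underdamped oscillator, so $\epsilon\equiv|\varphi|+|\dot\varphi|=O(a^{-3/2+\eta})$.

The brane reaches $z=0$ at a finite time $T_+$. With $T_+-T=e^{-\tau}\cosh\theta$ and $z=e^{-\tau}\sinh\theta$, equation (\ref{master}) becomes
\begin{equation}
v_{\tau\tau}-d\,v_\tau=\sinh^{-d}\!\theta\,(\sinh^d\!\theta\;v_\theta)_\theta-k^2e^{-2\tau}v.\label{milne}
\end{equation}
Because $H\to H_\infty$ and $\dot H\to0$, the brane position $\theta_b(\tau)$ and the ratio $e^\tau/a$ tend to positive constants, while $\theta_b'$ and $\theta_b''$ tend to zero. We evaluate $E_5$ on slices of constant $\tau$, with $\Xi=\dot\tau\,[\partial_\tau+(\theta\theta_b'/\theta_b)\partial_\theta]$. Then $a^dE_5$ is asymptotically proportional to
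\[
\int_0^{\theta_b}\big(v_\tau^2+v_\theta^2+k^2e^{-2\tau}v^2\big)\sinh^d\!\theta\,d\theta .
\]
By (\ref{milne}), for $d>0$ its growth rate in $\tau$ is at most $2d+o(1)$, apart from the flux through the brane.

For vector modes this gives $a^3E=O(a^{6+\eta})$, so $v=O(a^{3+\eta})$ on the brane. By (\ref{vector}), the shear $k|A_u|/a$ tends to zero.

For tensor modes, (\ref{milne}) and (\ref{tensor}) tend to $v_{\tau\tau}+3v_\tau+{\cal L}v=0$. The operator ${\cal L}$ is symmetric in the inner product defined by the kinetic part of $E$. It has a positive lower bound by the Poincar\'e inequality, since $v=0$ at $\theta=0$. Adding a small multiple of $\langle v,v_\tau\rangle$ to $a^{-3}E$ gives an equivalent energy that decays exponentially, and the $o(1)$ corrections do not spoil this. Hence $v\to0$ on the brane.

For scalar modes put $W^2=\dot w^2+pw^2$ and $c^2=\hat\Pi^2+\tilde m^2\hat\chi^2$. By (\ref{c1})--(\ref{c3}), the last term of (\ref{weq}) is $O(a^2\epsilon c+a^2\epsilon^2W)$. By (\ref{Pieq}) and (\ref{dR}), the pair $(\hat\chi,\hat\Pi)$ is an oscillator with damping $3H$, squared frequency $\tilde m^2+o(1)$ and forcing $O(\epsilon W+a^2\epsilon^2c)$. Consider
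\begin{equation}
{\cal E}=12M^3aE_5+\frac{3M^3F}{b}W^2+a^2c^2 .
\end{equation}
The fluxes cancel in its derivative, and all couplings are $O(a\epsilon){\cal E}=o(1){\cal E}$. Thus $d{\cal E}/d\tau\le(2+o(1)){\cal E}$, which gives $W=O(a^{1+\eta})$ and $c=O(a^\eta)$. The forcing is then $O(a^{-1/2+2\eta})$, so $c\to0$. It follows that $\chi$, $\Pi$, $X$ and $p\Psi$ all tend to zero.

Therefore {\it for every $k>0$, the perturbations of the scalar field, the expansion rate, the shear and the spatial curvature decay as $t\to\infty$.} By time reversal the same holds as $t\to-\infty$.

\subsection{Instability of the quintom solutions}

Now let an arbitrary solution of (\ref{action}) satisfy (\ref{stable}). We define
\begin{equation}
x=H+\frac{\dot F}{2G},\qquad j=\frac{\nu\dot H}{q^3},\qquad
{\cal K}_0={\cal K}(0,\dot\varphi),\qquad {\cal G}_0={\cal G}(0,\dot\varphi).
\end{equation}
Both ${\cal K}_0$ and ${\cal G}_0={\cal K}_0-2j(x-H)^2$ are non-negative. Using $\dot G=\dot F+jH$ and (\ref{ray}), we find
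\begin{equation}
\frac{d}{dt}(2Gx)=-{\cal K}_0+3x\dot F+2jH^2,\label{id0}
\end{equation}
or equivalently
\begin{equation}
-2G(\dot x+Hx-x^2)={\cal K}_0+2jH(x-H)={\cal G}_0+2jx(x-H).\label{id1}
\end{equation}
If $x$ vanishes identically, then ${\cal G}_0=0$, so $\dot\varphi=0$ and $H=0$. This is the static Minkowski brane. Otherwise, reversing time if necessary, we may assume $Gx<0$ at some time $t_1$. In the last form of (\ref{id1}), every term except $\dot x$ and ${\cal G}_0$ is proportional to $x$. Gronwall's inequality then shows that
\begin{equation}
Gx<0\qquad\hbox{for all } t\ge t_1.\label{sign}
\end{equation}

Following the strategy of [2], we write the gradient condition as a total derivative. Equation (\ref{id1}) and the definition of $q$ give
\[
\frac{d}{dt}\Big(\frac{aG}{x}\Big)=a(G+j)+\frac{a{\cal G}_0}{2x^2},\qquad
\nu\ell^2\frac{d}{dt}\Big(\frac{aH}{q}\Big)=aj+\frac{\nu\ell^2aH^2}{q}.
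\]
Their difference is the identity
\begin{equation}
\frac{d}{dt}\Big[\frac{aG}{x}-\frac{\nu\ell^2aH}{q}\Big]=a(F-\nu\ell^2q)+\frac{a{\cal G}_0}{2x^2}.\label{id2}
\end{equation}

Take first $s=-1$. By (\ref{sign}) and $H<q$, the square bracket minus $M^3\ell^2a$ is negative for $t\ge t_1$. By (\ref{id2}), the derivative of this difference is at least $M^3\ell^2a(q-H)$. If the solution exists for all $t\ge t_1$, we must have
\begin{equation}
\int_{t_1}^\infty a(q-H)\,dt<\infty.\label{finite}
\end{equation}
Since $-\dot a\le\frac12a(q-H)$, the scale factor has a limit in $[0,\infty]$. Suppose that the limit is not zero. From $(q-H)(q+H)=\ell^{-2}$ we get
\begin{equation}
\frac2\ell\le a(q-H)+\frac{q+H}{a}=\Big(1+\frac1{a^2}\Big)a(q-H)-2\frac{d}{dt}\frac1a .
\end{equation}
The integral of the right side is bounded and that of the left side is not, which is a contradiction. Hence $a\to0$. But then $a/\ell\le a(q-H)+\dot a$ and (\ref{finite}) give $\int^\infty a\,dt<\infty$, so null geodesics are incomplete.

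Thus {\it for $s=-1$ the only stable, geodesically complete solution is the static Minkowski brane.} No assumption on the asymptotic behavior of $F$ was needed, because the bulk term in (\ref{id2}) remains when $F\to0$. For $s=+1$ that term has the opposite sign, which is how our solutions escape the argument.

Now take $s=+1$. Positivity of (\ref{K}) requires $b>0$, that is, $G<0$. Then
\begin{equation}
Z_{IJ}={\cal K}_{IJ}+\frac{3F_IF_J}{2|G|}
\end{equation}
is positive definite, so no field is a phantom. Also, (\ref{fried}) gives $\lambda+V\le-6M^3/\ell$ at a bounce.

Combining the two cases, {\it a stable complete bounce requires $s=+1$, $qF<M^3$, no phantom field, and negative $\lambda+V$ at the bounce.} In particular, the quintom model (\ref{quintom}) has no such solution for any values of its parameters.

\subsection{Instability of the periodic solutions}

A periodic solution is geodesically complete, so only $s=+1$ remains to be considered. Suppose that it is stable and not static. By (\ref{sign}) and periodicity we may take $x>0$ at all times. We rescale $t$ and the action so that $\ell=M^3=1$, and write
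\begin{equation}
H=\sinh\alpha,\quad g=-G=\frac1q-F,\quad \delta_1=\alpha-\tanh\alpha,\quad \delta_2=1-\frac1q .
\end{equation}
Here $q=\cosh\alpha$ and $0<g<1/q$. Define
\begin{equation}
Q=ax\quad(H\le0),\qquad Q=a\,\frac{gx+\delta_1}{g+\delta_2}\quad(H\ge0).
\end{equation}
The two expressions differ by $O(H^2)$, so $Q$ is continuously differentiable. We show that it strictly increases.

For $H\le0$, eliminating $j$ between the two forms of (\ref{id1}) gives
\begin{equation}
\frac{\dot Q}{Q}=x+\frac{x{\cal K}_0-H{\cal G}_0}{2gx(x-H)}>0.
\end{equation}

For $H>0$, equation (\ref{id0}) gives $\frac{d}{dt}(gx+\delta_1)=\frac12({\cal K}_0-3x\dot F)$. We also have $g+\delta_2=1-F$ and $\dot F=2g(H-x)$. With $y=x/H$ and $e=\delta_1/(gH)$, it follows that
\begin{equation}
\frac{\dot Q}{HQ}\ge1+(1-y)\Big[\frac{2}{1+\delta_2/g}-\frac{3y}{y+e}\Big].\label{Q}
\end{equation}
Since $H\delta_2=\sinh\alpha-\tanh\alpha\ge\delta_1$, we have $\delta_2/g\ge e$. For $y\ge1$ the bracket is therefore negative, and the right side of (\ref{Q}) is positive.

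For $y<1$, the Cauchy--Schwarz inequality gives
\[
\frac1{1-y}+\frac{3e}{y+e}\ge\frac{(1+\sqrt{3e})^2}{1+e}.
\]
So the right side of (\ref{Q}) is at least
\begin{equation}
2(1-y)\Big[\frac{1}{1+\delta_2/g}-\frac{1-\sqrt{3e}}{1+e}\Big].\label{Q2}
\end{equation}
This is positive if $3e\ge1$. If $3e<1$, then $g<1/q$ gives $\alpha<\alpha\coth\alpha<1+e<4/3$, and hence $q<1+\sqrt3$. In this range
\[
\frac{d}{d\alpha}(3\delta_1-H\delta_2)=\frac{(q-1)(2+2q-q^2)}{q^2}\ge0,
\]
so $\delta_2/g\le3e$. Since $1/(1+3e)>1-3e>1-\sqrt{3e}$, the expression (\ref{Q2}) is again positive.

A strictly increasing function cannot be periodic. Hence {\it for either embedding, no non-static solution with periodic scale factor and fields is stable.}

\section{Summary}

We have determined when a flat warped DGP brane carrying non-minimally coupled scalar fields can bounce without an instability. One canonical massive field is enough, for any $\xi$, if the bulk contains the conformal boundary, $\mu^2<M^3\ell$, and the tension lies slightly below $-6M^3/\ell$. The universe then passes from contracting to expanding de Sitter space. It has no ghost or gradient instability in any sector, and its local perturbations decay at late times. Depending on $\xi$, there is either a single bounce with no superluminal mode, or repeated crossing of the phantom divide line. Large $|\xi|$ allows arbitrarily many bounces.

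The no-go results show that the main ingredients of this construction are necessary. The Randall--Sundrum embedding admits no stable complete evolution, the other embedding admits no phantom field, and neither admits a stable periodic universe. A periodic quintom universe of the kind proposed in [11] is therefore unstable for every choice of potential and coupling.

Finally, we state the limits of these results. The stability analysis is linear and classical. It does not address the nonlinear instabilities that can affect branes of negative tension [17], and it does not make the contracting phase an attractor. The bouncing solutions have no normalizable massless graviton and no standard radiation era, so they are not a model of the observed universe. The no-go results assume the action (\ref{action}), flat spatial sections and no dark radiation.

\end{document}
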